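# Uniformity first: a short proof of the characterization of realizability fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stekelenburg proved that a separated fibred locale with a weakly generic filter, satisfying Church's rule and the uniformity rule, is a realizability fibration. We give a proof in three short paragraphs. It applies uniformity first, along the map from a family of realizers onto its image in the applicative structure. This removes the index object from the problem. Church's rule is then needed only without parameters, uniformity only along regular epimorphisms, and the base category need only be regular. The weaker hypotheses hold in every realizability fibration, whereas the unrestricted uniformity rule fails for Kleene realizability.

## 1. Introduction

### Previous results

The central result of Stekelenburg's thesis is the *characterization theorem* [1, Theorem 1.4.30]. The terms are recalled in Section 2.

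> Let $\mathcal H$ be a Heyting category, $A$ an order partial applicative structure in $\mathcal H$, and $\phi$ a combinatory complete external filter of $A$. A separated fibred locale over $\mathcal H$ with a weakly generic filter $C$ over $A$, in which Church's rule and the uniformity rule hold and $C$ represents $\phi$, is equivalent to the realizability fibration $\mathsf DA/\phi$.

The thesis derives from it an axiomatization of realizability and characterizations of regular and exact realizability categories. Its proof works in the total category of the fibration. It constructs a second fibration of "prone downsets" over that category, proves Shanin's rule and a tracking principle, and then builds the equivalence [1, 1.4.15–17, 1.4.28, 1.4.30].

Stekelenburg later characterized categories of assemblies for unordered algebras and filters of inhabited subobjects [2]. Over **Set**, realizability triposes are existential completions (Hofstra [6]; see also Maietti and Trotta [7]), and Frey [3, 4, 5] has given intrinsic characterizations that also reconstruct the algebra. Zoethout [8] developed assemblies for unordered algebras with external filters over regular categories. These results do not cover the theorem above, which allows an arbitrary Heyting base, an order on $A$, and uninhabited members of $\phi$. I know of no proof in that generality other than the original one.

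### What is new

The main task is to turn an inequality between predicates on $X$ into a single object of programs that works for all $x\in X$. The original proof applies Church's rule with parameter $x$, obtains an $X$-indexed family of programs, and then applies uniformity along $X\to1$.

We eliminate $X$ before asking for any program. One image factorization and one use of uniformity produce an input–output specification on $A$ alone. Church's rule without parameters solves it. This has three consequences.

1. **The proof is direct.** Section 3 uses only images, adjointness, Beck–Chevalley and Frobenius. It needs no total category, auxiliary fibration, combinator or earlier result on realizability.
2. **It needs less.** The base is only regular, Church's rule has no parameters, and uniformity is used only along regular epimorphisms (Theorem 1).
3. **The remaining hypotheses are necessary** (Proposition 2). In contrast, uniformity along $X\to1$, which the original proof uses, can fail in a realizability fibration (Example 3).

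The comparison map is Stekelenburg's, and Steps 1 and 2 below are direct versions of the corresponding parts of his argument. Step 3 is where the argument differs. Its image factorization has a precedent in Frey's treatment of discrete generic predicates over **Set** [4, Proposition 2.4], where the relevant condition is also imposed only along surjections.

Sections 4 and 5 are supplements and are not needed for the characterization theorem.

## 2. Definitions and statement

Let $\mathcal H$ be a regular category. A *cover* is a regular epimorphism. Statements about elements are read in the internal logic of $\mathcal H$.

### Realizability

An *order partial applicative structure* is an object $A$ with a preorder and a partial binary operation such that, if $a'\le a$, $b'\le b$ and $ab$ is defined, then $a'b'$ is defined and $a'b'\le ab$. Application associates to the left. An assertion such as $ab\in V$ includes the assertion that $ab$ is defined.

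Let $D(X)$ be the poset of subobjects $U\subseteq A\times X$ that are downward closed in the first coordinate. Write $a\in U(x)$ for $(a,x)\in U$. Reindexing is pullback: $(f^*U)(y)=U(fy)$. Members of $D(1)$ are called *downsets*. Define $\mathring A\in D(A)$ by $\mathring A(b)=\{a\mid a\le b\}$.

For $U,V\in D(X)$, a downset $R$ *tracks* $U\to V$ if
$$r\in R,\quad b\in U(x)\quad\Longrightarrow\quad rb\in V(x).$$
Given a set $\phi$ of downsets, write $U\preceq V$ if some member of $\phi$ tracks $U\to V$. Let $\mathsf DA/\phi$ be the assignment $X\mapsto(D(X),\preceq)$.

When $\phi$ is a combinatory complete external filter, this is the *realizability fibration*. We recall that notion in Section 4, since it is not needed earlier. In [1] one asks that the largest downset tracking $U\to V$ belong to $\phi$. This is equivalent, because filters are upward closed.

### Fibred locales

After identifying isomorphic objects in each fibre, a *fibred locale* is a functor $P$ from $\mathcal H^{\mathrm{op}}$ to meet-semilattices with top, such that each reindexing map $f^*$ has a left adjoint $\exists_f$. These adjoints must commute with pullback (Beck–Chevalley) and satisfy $\exists_f(p\wedge f^*q)=\exists_fp\wedge q$ (Frobenius). We also write $p(f)$ for $f^*p$.

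Fix $C\in P(A)$. For $U\in D(X)$, with projections $a:U\to A$ and $x:U\to X$, put
$$mU=\exists_x\,C(a)\in P(X).$$
In words, $mU$ says that some element of $U(x)$ satisfies $C$.

The hypotheses of the characterization theorem are the following.

- **(Sep)** *Separation.* $\exists_e\top=\top$ for every cover $e$.
- **(Fil)** *$C$ is a filter.* For $a,b:I\to A$, we have $C(a)\le C(b)$ if $a\le b$, and $C(a)\wedge C(b)\le C(ab)$ if $ab$ is defined.
- **(Gen)** *Weak genericity.* Every $p\in P(X)$ equals $\exists_fC(g)$ for some $f:Y\to X$ and $g:Y\to A$.
- **(Rep)** *$C$ represents $\phi$.* A downset $R$ belongs to $\phi$ if and only if $mR=\top$.
- **(Uni)** *Uniformity rule.* Let $e:Y\to Z$, $q\in P(Z)$ and $V\in D(Y)$. If $e^*q\le mV$, there is $W\in D(Z)$ with $q\le mW$ and $e^*W\subseteq V$.
- **(Ch)** *Church's rule.* Let $q\in P(Z)$, let $B\in D(Z)$ have projections $b,z$, and let $T\in D(B)$. If $C(b)\wedge q(z)\le mT$, there is $W\in D(Z)$ with $q\le mW$ such that $wb\in T(b,z)$ whenever $w\in W(z)$ and $b\in B(z)$.

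These are the conditions of [1, §1.4], written fibrewise. Indeed, a "prodo morphism" into $(Z,q)$ is a projection $(W,\,C(a)\wedge q(z))\to(Z,q)$ with $W\in D(Z)$. By Frobenius, it is "supine" exactly when $q\le mW$. The definition of weak genericity in [1] allows a chain of spans, which Beck–Chevalley reduces to one span.

We use only the following special cases of the two rules.

- **(Uni₀)** The rule (Uni) for covers $e$.
- **(Ch₀)** The rule (Ch) for $Z=1$ and $q=\top$. Explicitly, let $i:B\rightarrowtail A$ be a downset and $T\in D(B)$. If $C(i)\le mT$, there is a downset $R$ with $mR=\top$ such that $rb\in T(b)$ for all $r\in R$ and $b\in B$.

**Theorem 1.** *Let $A$ be an order partial applicative structure in a regular category, and let $\phi$ be a set of downsets. Suppose that $(P,C)$ satisfies* (Sep), (Fil), (Gen), (Rep), (Uni₀) *and* (Ch₀). *Then the maps $m:D(X)\to P(X)$ commute with reindexing, are surjective, and satisfy*
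$$mU\le mV\iff U\preceq V.$$
*Hence $m$ is an equivalence $\mathsf DA/\phi\simeq P$ over $\mathcal H$. It sends $\mathring A$ to $C$.*

Every Heyting category is regular, so this contains the characterization theorem at full strength.

## 3. Proof of Theorem 1

Beck–Chevalley and the adjunction defining $m$ give
$$m(f^*U)=f^*(mU),\tag{1}$$
$$mU\le p\iff C(a)\le p(x)\ \text{ in }P(U).\tag{2}$$
Taking $p=mU$ and reindexing, we obtain
$$C(a)\le(mU)(x)\quad\text{for every }(a,x):I\to U.\tag{3}$$

**Step 1: $m$ is surjective.** By (Gen), write a given $p\in P(X)$ as $\exists_fC(g)$. Let $N=\{(a,y)\mid a\le gy\}$, and let $U\in D(X)$ be its image under $(a,y)\mapsto(a,fy)$. The map $(g,f)$ factors through $U$, so (3) gives $C(g)\le(mU)(f)$. Thus $p\le mU$. Conversely, (Fil) gives
$$C(a)\le C(gy)\le p(fy)\quad\text{in }P(N).$$
Reindexing along the cover $e:N\to U$ reflects order, because $\exists_ee^*q=\exists_e\top\wedge q=q$ by Frobenius and (Sep). Hence $mU\le p$ by (2). The case $f=g=\mathrm{id}_A$ gives $m\mathring A=C$.

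**Step 2: $U\preceq V$ implies $mU\le mV$.** Let $R\in\phi$ track $U\to V$. On $R\times U$, with coordinates $r,b,x$, condition (Fil) and (3) give
$$C(r)\wedge C(b)\le C(rb)\le(mV)(x).$$
For the projection $\pi:R\times U\to U$, Beck–Chevalley shows that $\exists_\pi C(r)$ is a reindexing of $mR$, which is $\top$ by (Rep). Adjointness and Frobenius therefore give $C(b)\le(mV)(x)$ in $P(U)$. Apply (2).

**Step 3: $mU\le mV$ implies $U\preceq V$.** Let $b,x$ be the projections of $U$, and factor $b$ through its image:
$$U\overset{e}{\twoheadrightarrow}B\overset{i}{\rightarrowtail}A.$$
Then $B$ is a downset, and (2) and (1) give
$$e^*C(i)=C(b)\le(mV)(x)=m(x^*V).$$
By (Uni₀) there is $T\in D(B)$ with $C(i)\le mT$ such that $T(b)\subseteq V(x)$ whenever $b\in U(x)$. By (Ch₀) and (Rep) there is $R\in\phi$ such that $rb\in T(b)$ for all $r\in R$ and $b\in B$. So $R$ tracks $U\to V$. ∎

## 4. The converse

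For $U,V\in D(X)$, say that $UV$ is *defined* if $ab$ is defined whenever $a\in U(x)$ and $b\in V(x)$. In that case $(UV)(x)$ is the downward closure of the set of these $ab$. Downsets are regarded as constant families when necessary.

An *external filter* is a set $\phi$ of downsets that is upward closed and closed under defined applications. It is *combinatory complete* if, for each term $t(x_1,\dots,x_n)$ built from variables by application, there is $L\in\phi$ such that for $l\in L$:

- $la_1\cdots a_{n-1}$ is always defined;
- $la_1\cdots a_n\le t(\vec a)$ whenever $t(\vec a)$ is defined.

For $R_1,\dots,R_k\in\phi$ with $k<n$, write $\lambda\vec y.\,t(\vec R,\vec y)$ for $LR_1\cdots R_k$. This is defined and belongs to $\phi$. Each of its elements lies below some $lr_1\cdots r_k$ with $l\in L$ and $r_j\in R_j$.

**Proposition 2.** *If $\phi$ is a combinatory complete external filter, then $\mathsf DA/\phi$ is a fibred locale. With $C=\mathring A$ it satisfies* (Sep), (Fil), (Gen), (Rep), (Uni₀) *and* (Ch).

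*Proof.* The fibred locale structure is the standard one (compare [8, 9]). Put
$$K=\lambda uv.u,\qquad K'=\lambda uv.v,\qquad\Pi=\lambda uvw.wuv.$$
The trackers $\lambda y.y$ and $\lambda y.S(Ry)$ show that $\preceq$ is a preorder with top $A\times X$. The meet of $U$ and $V$ is $\Pi UV$. Its projections are tracked by $\lambda y.yK$ and $\lambda y.yK'$, and trackers $R,S$ are paired by $\lambda y.\Pi(Ry)(Sy)$. Reindexing preserves trackers, tops and these meets.

Let $\exists_fU$ be the image of $U$ under $A\times f$. Then $\exists_fU\to V$ and $U\to f^*V$ have the same trackers, so $\exists_f\dashv f^*$. Beck–Chevalley, Frobenius and (Sep) hold as equalities of subobjects, by regularity of $\mathcal H$.

Since $U$ is downward closed, $mU=U$. This gives (Gen). The two parts of (Fil) are tracked by $\lambda y.y$ and $\lambda y.(yK)(yK')$.

For (Rep), if $R\in\phi$ then $KR\in\phi$ tracks $A\to R$. Conversely, if $S\in\phi$ tracks $A\to R$, then $SA\subseteq R$. Since $A\supseteq K$ belongs to $\phi$, so does $R$.

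For (Uni₀), let $R\in\phi$ track $e^*Q\to V$, where $e:Y\to Z$ is a cover. Every $z$ is of the form $ey$, so $W=RQ$ is defined. Then $R$ tracks $Q\to W$, and $e^*W\subseteq V$.

For (Ch), let $R\in\phi$ track $b^*\mathring A\wedge z^*Q\to T$. Put $S=\lambda uv.\,R(\Pi vu)$ and $W=SQ$. Then $S$ tracks $Q\to W$. If $w\in W(z)$ and $b\in B(z)$, then
$$wb\le r(pbu)\in T(b,z)$$
for some $r\in R$, $p\in\Pi$ and $u\in Q(z)$. ∎

Thus, for a combinatory complete external filter, the hypotheses of Theorem 1 hold **if and only if** $(P,C)\simeq(\mathsf DA/\phi,\mathring A)$.

The restriction to covers is essential here, although [1, Example 1.4.23] asserts the unrestricted rule. Along a monomorphism, (Uni) is a form of independence of premise, which is known to conflict with extended Church's thesis [10].

**Example 3.** Consider $\mathbb N$ with Kleene application and the discrete order, and let $H=\{n\mid nn\text{ is defined}\}$. No total recursive $h$ satisfies $h(n)=nn+1$ on $H$, as evaluation at an index of $h$ shows.

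(a) In **Set**, let $\phi$ consist of the nonempty subsets of $A=\mathbb N$. Let $e:H\hookrightarrow\mathbb N$ and $V(n)=\{nn+1\}$. Then $e^*\mathring A\preceq V$. A family $W$ with $\mathring A\preceq W$ and $e^*W\subseteq V$ would give such an $h$. So (Uni) fails in the effective tripos.

(b) In $\mathbf{Set}^{\mathbb N}$, let $A$ be the constant family $\mathbb N$. Let $\phi$ consist of the families $(R_n)$ that have a total recursive choice function. This is a combinatory complete external filter. Let $X\subseteq1$ be inhabited exactly at the indices in $H$, and define $V\in D(X)$ by $V_n=\{nn+1\}$ for $n\in H$. Then $\top\preceq V$ over $X$, since an index of $b\mapsto nn+1$ can be computed from every $n$. Uniformity along $X\to1$ would give $W\in\phi$ with $W_n\subseteq V_n$ for $n\in H$, and hence such an $h$. So even the case $e:X\to1$, $q=\top$, used in [1, Theorem 1.4.28], can fail.

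## 5. Two complements

In this section $\mathcal H$ is a Heyting category. For $f:Y\to Z$ and $V\in D(Y)$, write $\forall_fV$ for the largest $W\in D(Z)$ with $f^*W\subseteq V$. By (2) and (3), $m$ preserves inclusions. The conclusion of (Uni) can therefore be written $q\le m(\forall_eV)$.

### Over a Boolean base, one rule suffices

**Proposition 4.** *If $\mathcal H$ is Boolean, then* (Sep), (Fil) *and* (Ch) *imply* (Uni₀). *Hence over a Boolean base, such as* **Set**, *the uniformity rule can be omitted from Stekelenburg's theorem.*

*Proof.* Let $e:Y\to Z$ be a cover with $e^*q\le mV$, and put $V'=\forall_eV$. Define
$$N=\{(b,y)\in A\times Y\mid bb\in V(y)\Rightarrow bb\in V'(ey)\}.$$
The map $n:N\to A\times Z$, $(b,y)\mapsto(b,ey)$, is a cover. Indeed, given $(b,z)$, either some $y$ over $z$ fails to satisfy $bb\in V(y)$, and that $y$ works, or every $y$ over $z$ works.

Define $T\in D(A\times Z)$ by
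$$T(b,z)=\bigcup\{V(y)\mid(b,y)\in N,\ ey=z\}.$$
On $N$ we have $q(ey)\le(mV)(y)\le n^*mT$. Covers reflect order, so $q(z)\le mT$.

Church's rule with $B=A\times Z$ gives $W$ with $q\le mW$ such that $ww\in T(w,z)$ for $w\in W(z)$. The definitions of $T$ and $N$ then give $ww\in V'(z)$. So $C(w)\le C(ww)\le(mV')(z)$ on $W$, and (2) yields $q\le mW\le mV'$. ∎

### The axiomatic form

The axiomatization theorem [1, Theorem 1.5.24] replaces the two rules by axiom schemas. Let $P$ be a *complete fibred Heyting algebra*: a fibred locale whose fibres are Heyting algebras and whose reindexing maps preserve implication and have right adjoints $\forall_f$.

For a subobject $i:S\rightarrowtail Y$, put $[S]=\exists_i\top$. For $f:Y\to Z$ and $V\in D(Y)$, put
$$E_f(V)=\exists_\pi\bigl(C(a)\wedge\forall_{A\times f}[V]\bigr),$$
where $a,\pi$ are the projections of $A\times Z$. For $B,T$ as in (Ch), define $T^\sharp\in D(B)$ by $T^\sharp(b,z)=\{w\mid wb\in T(b,z)\}$. The uniformity principle and modified Church's thesis of [1] read
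$$\text{(UP)}\quad\forall_e(mV)\le E_e(V),\qquad\qquad\text{(MCT)}\quad\forall_z\bigl(C(b)\to mT\bigr)\le E_z(T^\sharp).$$
The passage from schemas to rules in [1] tacitly uses a further condition, for all $f$ and $S$:
$$\text{(All)}\quad\forall_f[S]=[\forall_fS].$$

**Corollary 5.** *Let $P$ be a complete fibred Heyting algebra, and let $(P,C)$ satisfy* (Sep), (Fil) *and* (Gen). *Suppose that $\phi=\{R\mid mR=\top\}$ is combinatory complete. Then $\phi$ is an external filter, and $(P,C)\simeq(\mathsf DA/\phi,\mathring A)$ if and only if* (All), (MCT), *and* (UP) *for covers hold.*

*Proof.* Clearly $\phi$ is upward closed and (Rep) holds. If $R,S\in\phi$ and $RS$ is defined, then $R$ tracks $S\to RS$. Step 2 gives $\top=mS\le m(RS)$. So $\phi$ is a filter.

Assume (All). Frobenius gives $E_f(V)=m(\forall_fV)$. By adjointness, each rule now says that every $q$ below the left side of the corresponding schema is below its right side. Thus each rule is equivalent to its schema. By Theorem 1 and Proposition 2, it remains only to check (All) when $P\simeq\mathsf DA/\phi$.

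There $[S]=A\times S$. Suppose that $R\in\phi$ tracks $f^*Q\to A\times S$. Internally, if $R$ and $Q(z)$ are inhabited, then every point over $z$ lies in $S$. An element of $\lambda y.KyR$ is everywhere applicable and witnesses that $R$ is inhabited. Hence $\lambda y.KyR$ tracks $Q\to A\times\forall_fS$. Taking $Q=\forall_f[S]$ gives $\forall_f[S]\le[\forall_fS]$. The reverse inequality follows from $f^*[\forall_fS]=[f^*\forall_fS]\le[S]$. ∎

Condition (All) cannot be omitted, so it must be added to the statement of [1, Theorem 1.5.24]. Let $\mathcal H$ be the topos of actions of the monoid $\{1,t\}$ with $t^2=t$. It is two-valued and not Boolean. Let $P(X)$ be the $\neg\neg$-closed subobjects of $X$, let $A=1$ with total application, and let $C=\top$.

Then $m$ is double negation. All the standing assumptions of Corollary 5 hold, with $\phi=\{1\}$, and the two sides of each schema coincide. But the only realizability fibrations for $A=1$ are the subobject fibration, for $\phi=\{1\}$, and the trivial fibration, for $\phi=\{0,1\}$. Since $P$ is Boolean and nontrivial, it is equivalent to neither.

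## References

1. W. P. Stekelenburg, *Realizability Categories*, PhD thesis, Utrecht University, 2013. arXiv:1301.2134.
2. W. P. Stekelenburg, *Categories of assemblies for realizability*, 2013. arXiv:1307.0663.
3. J. Frey, *A fibrational study of realizability toposes*, PhD thesis, Université Paris Diderot. arXiv:1403.3672.
4. J. Frey, *Characterizing partitioned assemblies and realizability toposes*, J. Pure Appl. Algebra 223 (2019). arXiv:1404.6997.
5. J. Frey, *Uniform preorders and partial combinatory algebras*, 2024. arXiv:2403.17340.
6. P. J. W. Hofstra, *All realizability is relative*, Math. Proc. Cambridge Philos. Soc. 141 (2006), 239–264.
7. M. E. Maietti and D. Trotta, *Generalized existential completions and their regular and exact completions*, 2021. arXiv:2111.03850.
8. J. Zoethout, *Internal partial combinatory algebras and their slices*, 2019. arXiv:1910.09816.
9. J. van Oosten, *Realizability: An Introduction to its Categorical Side*, Studies in Logic and the Foundations of Mathematics 152, Elsevier, 2008.
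10. J. van Oosten, *Realizability and independence of premiss*, note, Utrecht University, 2004.
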